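\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\arraystretch}{1.25}
\numberwithin{equation}{section}

\title{Eight Weak-Coupling Limits from the $E_8$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct families of 4d $\mathcal{N}=2$ SCFTs with one exactly marginal coupling and eight distinct weakly-coupled descriptions. The previous record was six, in the $D_4$ theory with nonabelian twists. Our examples come from the $E_8$ theory with an irregular puncture. We derive their Coulomb branches and gauge groups from the Hitchin system, by an argument valid in every simply-laced type. For one-parameter families of class-S data, we show that six is the maximum with regular punctures and eight is the maximum with semisimple irregular punctures. We also find an $SU(N)$ gauging of three ordinary type-$A$ fixtures whose S-dual frames have gauge groups $E_8$, $E_7$, $E_6$, $SU(8)$, $SU(6)$ and $SU(5)$.
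\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{intro}

An $\mathcal{N}=2$ superconformal field theory with an exactly marginal coupling typically becomes a weakly-coupled gauge theory at each cusp of its conformal manifold. Different cusps can give very different gauge theories \cite{AS}. In class $S$ \cite{Gaiotto,GMN}, the cusps are the degenerations of a Riemann surface, and a single coupling corresponds to a 4-punctured sphere or a once-punctured torus. For a long time, no one-dimensional conformal manifold was known with more than three distinct weak-coupling limits. Distler, Ergun and Shehper \cite{DES} found examples with six, by twisting the $D_4$ theory with non-commuting outer automorphisms. To our knowledge, that number has not been exceeded.\footnote{We count limits that differ in gauge algebra or matter, and ignore choices of line operators. We also exclude discrete gaugings that project out marginal operators, since they make the question trivial. For instance, gauging the $\mathbb{Z}_k$ rotation of a $k$-node circular quiver leaves one coupling, with a cusp for every divisor of $k$.}

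Irregular punctures \cite{Xie,WX} are another source of marginal couplings and S-dualities \cite{BGNP}. Xie and Yau \cite{XYau} and Xie and Ye \cite{XYe} read off the duality frames from an auxiliary punctured sphere, with matter sectors labeled by Levi subalgebras. The second of these papers includes examples of type $E$. Yang \cite{Yang} recently obtained gaugings of this kind from a proposed Schur index in type $A$. The form of our gluing rule \eqref{gluing} is due to these authors. Two difficulties arise when one uses it to count the cusps of an exceptional theory.
\begin{itemize}
\item An auxiliary 4-punctured sphere degenerates in only three ways. The actual parameter is the leading coefficient of the Higgs field, which moves in a hyperplane complement familiar from isomonodromy \cite{Boalch,DRT}. We need to know what happens at each hyperplane.
\item The $E_8$ theory has no manageable spectral curve. The Coulomb branch and the emerging gauge group must be found in some other way.
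\end{itemize}
We handle both by using the Casimirs of a Levi subalgebra as local coordinates on the space of Casimirs of the full algebra. The results are as follows.
\begin{enumerate}
\item For every $n\geq2$, there is an SCFT of rank $108n-9$ with one marginal coupling and \emph{eight} distinct weak-coupling limits. The gauge groups are
\[
SU(3),\quad SU(3),\quad SU(4),\quad SU(7),\quad SU(7),\quad Spin(14),\quad E_6,\quad E_6,
\]
and limits with the same gauge group have different matter.
\item There are SCFTs with one marginal coupling and \emph{seven non-isomorphic gauge algebras}. These exceed six without any comparison of matter sectors.
\item A one-parameter family of class-$S$ data has at most six distinct degenerations if all punctures are regular. It has at most eight if there is an irregular puncture with semisimple leading coefficient. Both bounds are attained.
\end{enumerate}

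We assume the standard dictionary between SCFTs and Seiberg-Witten geometries. In particular, a long cylinder along which the Higgs field has an unconstrained residue is a weakly-coupled vector multiplet \cite{Gaiotto}. Given that dictionary, we derive the spectra, the gauge groups and the matter sectors. Our formula for the Schur index is a proposal, taken from \cite{BN,Creutzig,Yang}. We use it only as a check and to exclude accidental isomorphisms between differently-presented matter sectors. The second result and the upper bounds do not use it. We claim no bound for general $\mathcal{N}=2$ SCFTs.

In \S\ref{levi}, we determine the Coulomb branches and derive the gluing rule. The index is discussed in \S\ref{index}. In \S\ref{quiver}, we apply the same method to an $E_8$-shaped quiver and obtain the second result. The upper bounds are proved in \S\ref{bounds}. They single out two Levi subalgebras of $E_8$, and in \S\ref{eight} we show that each gives eight weak-coupling limits.

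\section{Irregular punctures and Levi subalgebras}\label{levi}

Let $\fg$ be simple and simply-laced, with Cartan subalgebra $\fh$ and Weyl group $W$. We place the $(2,0)$ theory of type $\fg$ on a sphere, with a full regular puncture at $w=\infty$ and an irregular puncture at $w=0$. The latter is specified by the following data \cite{XYe}.
\begin{itemize}
\item An integer $n\geq1$.
\item A nonzero element $T\in\fh$. Its centralizer is a Levi subalgebra $\fl$, with center $\fz$. We name $\fl$ by the type of its semisimple part.
\item A possibly empty set of \emph{marked} $\mathfrak{su}(k)$ factors of $\fl$, written $A_{k-1}^\bullet$. We allow marks only when $n\geq2$.
\end{itemize}
With masses and relevant couplings turned off, the Higgs field near $w=0$ is
\begin{equation}\label{higgs}
\Phi=\varphi(w)\frac{dw}{w^{n+1}},\qquad \varphi(w)\sim T+w^nY(w),\qquad Y(w)\in\fl[[w]],
\end{equation}
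up to conjugation, with $Y(0)$ nilpotent. In a marked factor, $Y(0)$ is restricted to the closure of the orbit $[k-1,1]$. This is the usual partial closure with Nahm partition $[2,1^{k-2}]$.

We call the theory $\cT_n[\fg,\fl]$. Without marks, its manifest flavour symmetry is $\fg\oplus\fl$. Rescaling $w$ rescales $T$, so the couplings are the points of $\mathbb{P}(\fz)$ whose centralizer is exactly $\fl$. When $\dim\fz=1$ there is no coupling, and we call the theory a fixture.

\subsection{The Coulomb branch}\label{coulomb}

Let $P_i$ be the Casimirs of $\fg$, of degrees $m_i$. Let $Q_a$ be those of $\fl$, of degrees $e_a$, including $\dim\fz$ linear ones. The stabilizer of $T$ in $W$ is the Weyl group of $\fl$. Hence, for small $y\in\fl$, the map $Q(y)\mapsto P(T+y)$ is an invertible holomorphic change of coordinates. We therefore regard the $Q_a$ as local coordinates on $\fh/W$, centered at $P(T)$. Write $J_{ai}=\partial Q_a/\partial P_i$ for the Jacobian at that point.

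The Coulomb branch is the space of polynomials $p_i(w)=P_i(\varphi(w))=\sum_jp_{i,j}w^j$ obeying
\begin{equation}\label{jets}
\deg p_i<nm_i,\qquad p(0)=P(T),\qquad Q_a(p(w))=O\bigl(w^{ne_a+1+\epsilon_a}\bigr).
\end{equation}
Here $\epsilon_a=1$ for the determinant of a marked factor, and $\epsilon_a=0$ otherwise. The first condition says that the residue at infinity is nilpotent. The last follows from $Q_a(w^nY)=w^{ne_a}Q_a(Y)$ and the standard pole orders of a full or $[2,1^{k-2}]$ puncture. Since $\Phi$ has dimension one and $T$ is dimensionless, $p_{i,j}$ has dimension $\Delta=j/n$.

At order $w^j$, the unknowns are the $p_{i,j}$ with $m_i>\Delta$. There is one equation for each $a$ with $e_a+\epsilon_a/n\geq\Delta$, of the form
\begin{equation}\label{linear}
\sum_{m_i>\Delta}J_{ai}\,p_{i,j}=\text{a polynomial in the $p_{i,j'}$ with $0<j'<j$}.
\end{equation}
We show in \S\ref{rank} that the left-hand sides are linearly independent. The equations can thus be solved order by order. The Coulomb branch is freely generated, with graded dimensions
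\begin{equation}\label{spectrum}
d_\Delta=\#\{i:m_i>\Delta\}-\#\{a:e_a+\epsilon_a/n\geq\Delta\},\qquad \Delta\in\tfrac1n\mathbb{Z}_{>0}.
\end{equation}
In particular, $d_\Delta=0$ for $\Delta\leq1$. Also $d_2=\dim\fz-1$, so $T$ accounts for all of the marginal couplings. If there are $\ell$ marks, summing \eqref{spectrum} gives
\begin{equation}\label{totalrank}
\operatorname{rank}\cT_n[\fg,\fl]=\tfrac n2\dim(\fg/\fl)-\operatorname{rank}\fg-\ell .
\end{equation}

\subsection{Independence of the constraints}\label{rank}

We claim that, for every $T$ with centralizer $\fl$ and every $\Delta$, \emph{the submatrix of $J$ with rows $e_a\geq\Delta$ and columns $m_i>\Delta$ has linearly independent rows}.

This covers the marked case too. A mark on $\mathfrak{su}(k)$ adds a row only at $\Delta=k+1/n$. Since $n\geq2$, the columns there are those with $m_i>k$, and the rows are among those with $e_a\geq k$.

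To prove the claim, choose the simple roots of $\fg$ so that a subset of them are the simple roots of $\fl$, and grade $\fg$ by height. Let $E$ be the sum of all the simple root vectors, and let $E_\fl$ be the sum of those in $\fl$. A relation among the rows is an identity
\[
\sum_{e_a\geq\Delta}c_a\,dQ_a=\sum_{m_i\leq\Delta}c'_i\,dP_i
\]
at the point $P(T)$. Pulling it back to $T+E_\fl\in\fl$, we get
\begin{equation}\label{relation}
V:=\sum_{e_a\geq\Delta}c_a\nabla Q_a(E_\fl)=\sum_{m_i\leq\Delta}c'_i\,\nabla P_i(T+E_\fl).
\end{equation}
The gradients on the right commute with $T+E_\fl$ and so lie in $\fl$; it makes no difference whether they are taken in $\fl$ or in $\fg$. Because $E_\fl$ is regular in $\fl$, the vectors $\nabla Q_a(E_\fl)$ are linearly independent \cite{Kostant}. It is therefore enough to show that $V=0$. This is immediate for $\Delta<2$, where the second sum is empty, so take $\Delta\geq2$.

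The operator $\operatorname{ad}(T+E_\fl)$ is invertible on the nilradical of the standard parabolic with Levi factor $\fl$. Hence an element of the corresponding unipotent group conjugates $T+E_\fl$ to $T+E$. It takes $V$ to
\[
V'=\sum_{m_i\leq\Delta}c'_i\,\nabla P_i(T+E).
\]
We bound the height of $V'$ from both sides.
\begin{itemize}
\item $\nabla Q_a(E_\fl)$ has height $e_a-1$, and the conjugation can only raise heights. So all components of $V'$ have height at least $\Delta-1$.
\item $\nabla P_i$ is an equivariant polynomial of degree $m_i-1$, and its term of degree $j$ in $E$ has height $j$. So all components of $V'$ have height at most $\Delta-1$.
\end{itemize}
Thus $V'$ is homogeneous, of positive height. The equation $[T+E,V']=0$ then splits into $[T,V']=0$ and $[E,V']=0$. The first of these says that $V'\in\fl$.

Suppose $V'\neq0$, and let $S$ be the set of simple roots occurring in the roots of $V'$. It is a nonempty proper subset of a connected Dynkin diagram. Choose a simple root $\alpha\notin S$ adjacent to $S$, and a root $\beta$ of $V'$ whose support is adjacent to $\alpha$. Then $(\alpha,\beta)<0$, so $[E_\alpha,E_\beta]\neq0$. No other term of $[E,V']$ has weight $\alpha+\beta$, because no root of $V'$ involves $\alpha$. This contradicts $[E,V']=0$ and proves the claim.

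\subsection{Weak-coupling limits}\label{weak}

Let $T_0\neq0$ have centralizer $\fm=\fk\oplus\fm'$, where $\fk$ is a simple factor. Let $T_1$ be a nonzero element of $\fk\cap\fh$, with centralizer $\fl_\fk$ in $\fk$. For small $\delta\neq0$, the element
\[
T=T_0+\delta^nT_1
\]
has centralizer $\fl=\fl_\fk\oplus\fm'$. When $\dim\fz=2$, every degeneration of $T$ has this form, since $\fl$ is obtained from $\fm$ by deleting one node. We will show that, as $\delta\to0$, the theory becomes the weakly-coupled gauge theory
\begin{equation}\label{gluing}
\cT_n[\fg,\fl]\ \longrightarrow\ K+\cT_n[\fg,\fm]+\cT_n[\fk,\fl_\fk].
\end{equation}
The group $K$, with Lie algebra $\fk$, acts diagonally on the irregular puncture of the first theory and the regular puncture of the second. Each mark goes with the factor of $\fl$ that carries it.

Let $R_b$ be the Casimirs of $\fk$, of degrees $f_b$. Together with the Casimirs of $\fm'$, they are coordinates on a fixed neighbourhood of $P(T_0)$. Set $r_b(w)=R_b(p(w))=\sum_jr_{b,j}w^j$. The conditions \eqref{jets} for $\fm'$ do not involve $\delta$. The remaining ones say that the $r_b$ are the Casimirs of $\delta^nT_1+w^nY(w)$, with $Y$ valued in $\fl_\fk$. Put $w=\delta z$ and
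\[
s_b(z)=\delta^{-nf_b}r_b(\delta z)=\sum_js_{b,j}z^j .
\]
Then the $s_b$ are the Casimirs of $T_1+z^nY(\delta z)$. In other words, $s(z)$ obeys the last two conditions of \eqref{jets} for the data $(\fk,\fl_\fk,T_1)$.

Now take as variables the $p_{i,j}$, the $s_{b,j}$ with $0<j<nf_b$, and
\[
u_b=r_{b,nf_b}=s_{b,nf_b}.
\]
They are related by
\begin{subequations}
\begin{align}
R_b(p(w))&=\sum_{j<nf_b}\delta^{nf_b-j}s_{b,j}w^j+u_bw^{nf_b}+O(w^{nf_b+1}),\label{outer}\\
s_b(z)&=\sum_{j<nf_b}s_{b,j}z^j+u_bz^{nf_b}+\sum_{j>nf_b}\delta^{j-nf_b}r_{b,j}z^j.\label{inner}
\end{align}
\end{subequations}
The full system consists of \eqref{outer}, the conditions for $\fm'$, and the conditions at $z=0$ imposed on \eqref{inner}. It is holomorphic at $\delta=0$, where it splits into two parts.
\begin{itemize}
\item The equations for $p$ become those of $\cT_n[\fg,\fm]$, with a mass for $\fk$ whose Casimirs are $u_b$.
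\item The $s_b$ become polynomials. They obey the equations of $\cT_n[\fk,\fl_\fk]$, with a mass at the regular puncture whose Casimirs are the same $u_b$.
\end{itemize}
Treat the $u_b$ as parameters. At $\delta=0$, the linear system at each order is block-diagonal, and both blocks have independent rows by \S\ref{rank}. There are finitely many orders, so the rows remain independent for small $\delta$. We can therefore solve the system for \emph{arbitrary} $u_b$, holomorphically in $\delta$. The Coulomb branch has as coordinates those of the two matter theories, together with the $u_b$, of dimensions $f_b$.

Finally, on the cylinder $|\delta|\ll|w|\ll1$, equation \eqref{outer} reads
\[
w^{-nf_b}r_b(w)=u_b+O(\delta/w)+O(w).
\]
The Higgs field there is
\[
\Phi\simeq T_0\frac{dw}{w^{n+1}}+\mathbf{a}\,\frac{dw}{w},\qquad \mathbf{a}\in\fk\cap\fh,\qquad R_b(\mathbf{a})=u_b .
\]
The periods around the cylinder are the components of $\mathbf{a}$, which is unconstrained. For a root $\alpha$ of $\fk$ we have $\alpha(T_0)=0$, so the period along the cylinder grows as $\alpha(\mathbf{a})\log\delta$. This is a vector multiplet for the whole of $\fk$, whose coupling goes to zero with $\delta$. That establishes \eqref{gluing}.

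The flavour levels follow. The theory $\cT_n[\fg,\fh]$ is $D_{nh}(G)$, with $h$ the Coxeter number, and has $k_\fg=2h-2/n$ \cite{CDG}. In \eqref{gluing}, $\fg$ acts only on the first matter theory, so the same level holds for every $\fl$. Since $\delta$ is dimensionless, the $\beta$-function of $K$ vanishes. A simple factor $\fk$ at the irregular puncture therefore has $k_\fk=2h_\fk+2/n$. In type $A$, these values agree with \cite{XYau}.

As an example, $\cT_1[A_k,A_{k-1}]$ has rank zero and levels $(2k,2k+2)$, as befits a bifundamental hypermultiplet. The theory $\cT_1[A_3,A_1]$ has $T=\operatorname{diag}(a,a,b,c)$ and generators of dimensions 2 and 3. At $a=b$ or $a=c$, \eqref{gluing} gives $SU(3)$ with $4+2$ flavours. At $b=c$, it gives $SU(2)$ with one flavour, coupled to a rank-one fixture with $\Delta=3$ and manifest symmetry $SU(4)_6\times SU(2)_6^2\times U(1)\subset(E_6)_6$. We have recovered Argyres-Seiberg duality \cite{AS}.

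\section{Superconformal index}\label{index}

Buican and Nishinaka \cite{BN} proposed the Schur index for $\fl=\fh$ in type $A$, and Creutzig \cite{Creutzig} studied the corresponding vertex algebra characters in all simply-laced types. Yang \cite{Yang} proposed the extension to a general Levi subalgebra, mainly in type $A$. We use the same expression for every $\fg$:
\begin{equation}\label{schur}
I[\fg,\fl](x,y)=\cK_\fg(x)\,\cK_\fl(y)\sum_{\lambda,\mu}b_{\lambda\mu}\;q^{\,n(C_\fg(\lambda)-C_\fl(\mu))}\chi_\lambda(x)\chi_\mu(y).
\end{equation}
Here $b_{\lambda\mu}$ is the multiplicity of the $\fl$-representation $\mu$ in the $\fg$-representation $\lambda$, and
\[
C_\fl(\mu)=\tfrac12(\mu,\mu+2\rho_\fl),\qquad \cK_\fl(y)=PE\Bigl[\frac{q\,\chi_{\mathrm{adj}}(y)}{1-q}\Bigr],
\]
with the center of $\fl$ included. The definitions for $\fg$ are the same. For a marked factor, one substitutes $y\to y\,q^{\alpha/2}$, with $\alpha$ a root of that factor, and uses the K-factor of $[2,1^{k-2}]$.

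The sum is a well-defined power series whenever $n$ exceeds the number $\ell$ of marks. To see this, let $\rho_\fl^+$ be the dominant conjugate of $\rho_\fl$, and set $\nu=2\rho_\fg-2\rho_\fl^+$. The labels of $2\rho_\fl^+$ form the weighted Dynkin diagram of a non-principal nilpotent orbit, so they are at most 2 and not all equal to 2. Thus $\nu$ is a nonzero dominant element of the root lattice. It follows that $(\lambda,\nu)\geq(\lambda,\theta)$, where $\theta$ is the highest root. Since $\mu$ is a weight of $\lambda$,
\[
C_\fg(\lambda)-C_\fl(\mu)\geq(\lambda,\rho_\fg)-(\mu,\rho_\fl)\geq\tfrac12(\lambda,\nu).
\]
Each mark lowers the power of $q$ by at most $\tfrac12(\lambda,\theta)$. The term labeled by $\lambda$ is therefore
\begin{equation}\label{growth}
O\bigl(q^{(n-\ell)(\lambda,\nu)/2}\bigr),
\end{equation}
and only finitely many $\lambda$ contribute at each order.

Gauging $K$ inserts $\cK_\fk^{-2}$ and integrates with the Haar measure. The insertion cancels the two K-factors for $\fk$. Orthogonality of characters identifies the two $\fk$-representations, and their Casimirs then cancel in the exponent. The remaining sum is the branching $\fg\to\fm\to\fl$. Hence
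\begin{equation}\label{indexgluing}
\oint[du]\;\cK_\fk(u)^{-2}\,I[\fg,\fm](x;u,y')\,I[\fk,\fl_\fk](u^{-1};y'')=I[\fg,\fl](x;y',y''),
\end{equation}
as in type $A$ \cite{Yang}. All of the frames \eqref{gluing} have the same index, to all orders in $q$.

\section{The $E_8$-shaped quiver}\label{quiver}

The argument of \S\ref{weak} is local at $w=0$, so it also applies outside class $S$. Consider the conformal quiver $\prod_iSU(v_i)$ whose shape is the $E_8$ Dynkin diagram, with
\[
v=M\,(6,12,18,24,30,20,10;15),\qquad M\geq5.
\]
It has $M$ fundamental hypermultiplets at the trivalent node, $SU(N)$, where $N=30M$.

We use the solution of Nekrasov and Pestun \cite{NP} (see also \cite{KMV}), with all masses set to zero. Let $\mathfrak{q}_i$ be the couplings, and let $\mathscr{Y}_i(x)=\exp\langle\operatorname{tr}\log(x-\Phi_i)\rangle$, where $\Phi_i$ is the adjoint scalar at node $i$. Define an element of the maximal torus of $E_8$ by
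\[
g(x)=g_\infty\prod_i\bigl(\mathscr{Y}_i(x)/x^{v_i}\bigr)^{\alpha_i^\vee},\qquad g_\infty=\prod_i\mathfrak{q}_i^{-\lambda_i^\vee}.
\]
Their result is that the fundamental characters $p_i=\chi_i(g)$ are polynomials in $w=1/x$, of degree at most $v_i$. The Seiberg-Witten differential is $x\,d\log g$. Tracelessness of the $\Phi_i$ gives $g=g_\infty(1+O(w^2))$.

Now let $g_\infty$ have an arbitrary centralizer $\fl$, and write $g=g_\infty e^y$. Since $E_8$ is simply-connected, the stabilizer of $g_\infty$ in $W$ is the Weyl group of $\fl$. The Casimirs $Q_a(y)$ are again local coordinates. Define $\cU[g_\infty]$ by
\[
\deg p_i\leq v_i,\qquad p(0)=\chi(g_\infty),\qquad Q_a(p(w))=O(w^{e_a+1}).
\]
For $\fl=\fh$ this is the quiver itself. Because $v_i\geq30\geq e_a$, every column of the invertible Jacobian is present in each equation. The constraints are thus independent, and
\begin{equation}\label{Uspectrum}
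d_\Delta=\#\{i:v_i\geq\Delta\}-\#\{a:e_a\geq\Delta\},\qquad\Delta\in\mathbb{Z}_{>0}.
\end{equation}
Up to an exact term, the differential is $y\,dw/w^2$, which is \eqref{higgs} with $n=1$. Suppose $g_\infty=g_0e^{\delta T_1}$, where $T_1$ lies in a simple factor $\fk$ of the centralizer of $g_0$. The steps of \S\ref{weak} apply without change, and give
\begin{equation}\label{Ugluing}
\cU[g_\infty]\ \longrightarrow\ K+\cU[g_0]+\cT_1[\fk,\fl_\fk].
\end{equation}

The family of interest, $\cU_t$, has coupling $t$ at the trivalent node and $\mathfrak{q}_i=1$ at all other nodes. For generic $t$, we have $\fl=A_4+A_2+A_1$ and $d_2=1$. By three applications of \eqref{Ugluing}, $\cU_t$ is what remains of the quiver after an $SU(5)\times SU(3)\times SU(2)$ gauge group and the tails $\cT_1[A_{k-1},\fh]$ have decoupled.

For small $t$ we can describe it in conventional terms. The trivalent node is weakly-coupled, and each leg is a linear quiver with $k-1$ nodes, where $k=2,3,5$. Such a leg is the $A_{L-1}$ theory, with $L=N-N/k$, on a sphere with punctures $[1^L]$, $[(k-1)^{N/k}]$ and $k$ simple punctures. Sending its couplings to 1 makes the simple punctures collide. This decouples the same $SU(k)$ and the same tail \cite{Gaiotto}, and leaves the fixture
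\[
F_k=\bigl([1^L],\ [(k-1)^{N/k}],\ [L-k,1^k]\bigr).
\]
The fixture inherits the $SU(N)_{2L}$ flavour symmetry of the leg. So, near $t=0$,
\begin{equation}\label{trivalent}
\cU_t=SU(N)+F_2+F_3+F_5+M\,(N).
\end{equation}
There are two independent checks. The levels add up to $2N(\tfrac12+\tfrac23+\tfrac45)+2M=4N$. Also, the type-$A$ pole orders \cite{CD} give $d_j(F_k)=\min(j-1,k)-\lceil jk/N\rceil$ for $2\leq j\leq L$. Together with the Casimirs of $SU(N)$, this reproduces \eqref{Uspectrum}.

To find the other cusps, decompose $E_8$ under $SU(5)\times SU(5)$:
\begin{equation}\label{248}
248=(24,1)\oplus(1,24)\oplus\bigl[(10,5)\oplus(\bar5,10)\oplus\text{c.c.}\bigr].
\end{equation}
The coweight of the trivalent node is $\operatorname{diag}(2,2,2,-3,-3)$ in the second factor. Its positive eigenspaces are the following representations of $SU(5)\times SU(3)\times SU(2)$:
\begin{equation}\label{grading}
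(5,\bar3,2)_1,\quad(10,3,1)_2,\quad(\overline{10},1,2)_3,\quad(\bar5,\bar3,1)_4,\quad(1,3,2)_5,\quad(5,1,1)_6 .
\end{equation}
The element $g_\infty$ acts on the $j^{\text{th}}$ of these by $t^{-j}$. Its centralizer thus grows exactly when $t$ is a root of unity of order at most 6. The new roots are those whose degree is a multiple of that order.

The simple factors of $\fl_\fk$ are the factors of $\fl$ that act on the new roots. This fixes the rank of $\fk$ and its number of positive roots, and hence its type.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Order of $t$&$\fl_\fk$&Positive roots of $\fk$&$K$&$\operatorname{rank}\cT_1[\fk,\fl_\fk]$\\
\hline
1&$A_4+A_2+A_1$&$14+106$&$E_8$&98\\
2&$A_4+A_2$&$13+50$&$E_7$&43\\
3&$A_4+A_1$&$11+25$&$E_6$&19\\
4&$A_4+A_2$&$13+15$&$SU(8)$&8\\
5&$A_2+A_1$&$4+6$&$SU(5)$&2\\
6&$A_4$&$10+5$&$SU(6)$&0\\
\hline
\end{tabular}
\end{center}

The element $-1\in W$ identifies $t$ with $1/t$. This leaves eight cusps: the point $t=0$, two points of order 5, and one point of each other order. We have not determined whether the two $SU(5)$ descriptions are isomorphic. In either case, the gauge theory \eqref{trivalent} has S-dual frames with six further gauge algebras, for a total of seven non-isomorphic ones.

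\section{Classification of one-parameter families}\label{bounds}

We now bound the number of distinct degenerations of a connected one-parameter family of class-$S$ data. The parameter is either the complex structure of the surface or the leading coefficient of an irregular puncture. The bounds do not cover couplings that are invisible in these data, or irregular punctures whose leading coefficient is not semisimple.

\subsection{Regular punctures}

The discrete data are a bundle for $\operatorname{Out}(\fg)\subset S_3$ and a nilpotent orbit at each puncture. Outer automorphisms do not change the orbit at a twisted puncture. They move the orbit at an untwisted puncture through at most three values. Let $\Gamma$ be the group generated by the holonomies.

For the 4-punctured sphere, the family is a connected $D$-sheeted cover of $\mathcal{M}_{0,4}$, or a quotient of one. The cover has Euler characteristic $-D$, and hence at most $D+2$ cusps. A pure braid acts on the data at each puncture by an element of $\Gamma$. There are four cases.
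\begin{itemize}
\item With no twisted punctures, $\Gamma$ is trivial and $D=1$.
\item With two, $\Gamma$ is cyclic and the holonomies are fixed. The two untwisted orbits are moved by $\Gamma\times\Gamma$, modulo the diagonal. So $D\leq|\Gamma|\leq3$.
\item With three, the bundle is pulled back from the 3-punctured sphere and is fixed up to isomorphism. Only the untwisted orbit can change, so $D\leq3$.
\item With four, $D=1$ if $\Gamma$ is abelian. If $\Gamma=S_3$, either four or two of the holonomies are transpositions. There are respectively 24 or 12 such quadruples with product 1, and conjugation acts freely on them. So $D\leq4$.
\end{itemize}
On the once-punctured torus, commuting holonomies generate a cyclic group of order at most 3. The family is then a quotient of the modular curve for $SL(2,\mathbb{Z})$, $\Gamma_1(2)$ or $\Gamma_1(3)$, with at most two cusps. The 18 non-commuting pairs form three conjugacy classes, and give at most three cusps.

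There are thus at most six degenerations, and the examples of \cite{DES} are optimal for regular punctures.

\subsection{Irregular punctures}

We allow a general leading term $T\,dw/w^{1+n/\kappa}$, with $\gcd(n,\kappa)=1$, and an outer-automorphism twist. Then $T$ is an eigenvector of some $\sigma$ in $W$, or in the appropriate coset of $W$. Its eigenvalue is a primitive $\kappa^{\text{th}}$ root of unity.

By \cite{LS}, the maximal such eigenspaces $\fc$ are all conjugate, and the stabilizer of $\fc$ acts on it as a complex reflection group $W_\fc$. The mirrors of $W_\fc$ are the proper intersections of $\fc$ with the root hyperplanes. A one-parameter family is therefore a two-dimensional intersection $X$ of mirrors (possibly $\fc$ itself). Its degenerations are the lines cut out in $X$ by the other mirrors.

The residue is described by one nilpotent orbit for each $\sigma$-cycle of simple factors of $\fl$. Two lines give the same degeneration if they are related by an element of $W$ preserving $X$ and these orbits. We will use a simple estimate. A nontrivial M\"obius transformation has at most two fixed points. So a group of order $o$, acting faithfully on $\mathbb{P}(X)$, has at most
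\begin{equation}\label{burnside}
2+(c-2)/o
\end{equation}
orbits on an invariant set of $c$ lines.

Consider first types $A$ and $D$, untwisted or $\mathbb{Z}_2$-twisted. The eigenvalues of $T$ in the defining representation must be invariant under a group $\mu_k$ of roots of unity.
\begin{itemize}
\item If $k=1$, there are three distinct eigenvalues, and three ways for them to collide.
\item If $k\geq2$, the nonzero eigenvalues form two orbits $a\mu_k$ and $b\mu_k$. The lines are among $a=0$, $b=0$ and $a/b\in\mu_k$. For $\xi\in\mu_k$, the substitution $a\to\xi^2a$ is the square of a (signed) permutation, and so lies in $W$. It moves only the type-$A$ factors of a single $\sigma$-cycle, and so preserves the residue. At most four classes of lines remain.
\end{itemize}

In the other cases, the groups $W_\fc$ of rank at least two are listed in \cite{BMM}. The numbers of lines can be read from the tables of restricted arrangements in \cite[Appendix C]{OT}. We write $G_j$, for $j\geq4$, for the Shephard-Todd groups.

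\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$\fg$&$W_\fc$&Largest number of lines\\
\hline
$\mathbb{Z}_3$-twisted $D_4$&$W(G_2),\ G_4$&$6,\ 4$\\
$E_6$, twisted or not&$W(E_6),\ W(F_4),\ G_{25},\ G_8,\ G_5$&$6,\ 6,\ 5,\ 6,\ 8$\\
$E_7$&$W(E_7),\ G_{26},\ G_8$&$6,\ 8,\ 6$\\
$E_8$&$W(E_8),\ G_{32},\ G_{31},\ G_{16},\ G_{10},\ G_9$&$8,\ 8,\ 14,\ 12,\ 14,\ 18$\\
\hline
\end{tabular}
\end{center}

Only the last four entries exceed eight. For $G_{16}$, $G_{10}$ and $G_9$, we have $X=\fc$ and $\fl=\fh$. There are no residue data, and the mirrors form at most two orbits.

The group $G_{31}$ has order 46080 and center $\mathbb{Z}_4$. Its planes $X$ are of three kinds.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\fl$&Number of planes&Order of pointwise stabilizer&Order of group on $\mathbb{P}(X)$\\
\hline
$4A_1$&360&4&8\\
$2A_2$&320&6&6\\
$D_4$&30&16&24\\
\hline
\end{tabular}
\end{center}
The first has two $\sigma$-cycles, which can be exchanged. The second has a single cycle of type $A$. The third can be acted on by triality. So the residue is preserved by subgroups of index at most 2, 1 and 3, respectively. In each case $o\geq4$, and \eqref{burnside} gives at most five classes. This proves the bound of eight.

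For poles of integer order, we can say where more than six can occur. By \cite{OT}, more than six lines occur only for $\fg=E_8$ and
\[
\fl=A_4+A_2,\quad A_3+A_2+A_1,\quad 2A_3,\quad A_4+2A_1,\quad 2A_2+2A_1,
\]
each of which has eight. The normalizers act on $\mathbb{P}(\fz)$ through groups of orders $2,2,4,2,4$ \cite{Howlett}. All the factors are of type $A$, so the residue can break only those symmetries which exchange isomorphic factors. In the first three cases an involution survives, leaving at most five classes. Only $A_4+2A_1$ and $2A_2+2A_1$ remain.

\section{The $E_8$ theory with one marginal coupling}\label{eight}

\subsection{The Levi subalgebra $A_4+2A_1$}

In the second $SU(5)$ of \eqref{248}, take
\[
T=\operatorname{diag}(a,a,b,b,-2a-2b).
\]
The generic centralizer is $SU(5)\times SU(2)_a\times SU(2)_b\times U(1)^2$, and the coupling is $t=a/b$. Up to conjugation, the nonzero eigenspaces of $T$ are as follows, with the eigenvalue shown as a subscript.

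\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Vanishes at $t=$&Eigenspaces&Dimension\\
\hline
$-2$&$(5,2,1)_{a+2b}$&10\\
$-3/2$&$(1,1,2)_{2a+3b}$&2\\
$-1$&$(\bar5,2,2)_{a+b}\oplus(\overline{10},1,1)_{2a+2b}$&30\\
$-2/3$&$(1,2,1)_{3a+2b}$&2\\
$-1/2$&$(5,1,2)_{2a+b}$&10\\
$0$&$(10,2,1)_{a}\oplus(\bar5,1,1)_{2a}$&25\\
$1$&$(1,2,2)_{a-b}$&4\\
$\infty$&$(10,1,2)_{b}\oplus(\bar5,1,1)_{2b}$&25\\
\hline
\end{tabular}
\end{center}

The dimensions add up to $108=\tfrac12(248-32)$, as they must. The centralizer grows at eight values of $t$.

Without marks, the Weyl element exchanging $a$ and $b$ is a duality, $t\to1/t$. It fixes $t=\pm1$ and pairs the other six points, leaving five weak-coupling limits. This duality exchanges the two $SU(2)$ factors, so we can remove it by marking one of them.

\subsection{Eight weak-coupling limits}\label{main}

Mark $SU(2)_b$, and consider
\[
\cT_n[E_8,\,A_4+A_1+A_1^\bullet],\qquad n\geq2 .
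\]
The manifest flavour symmetry is $(E_8)_{60-2/n}\times SU(5)_{10+2/n}\times SU(2)_{4+2/n}\times U(1)^2$. The degrees are $m_i=2,8,12,14,18,20,24,30$ and $e_a=1,1,2,2,2,3,4,5$. For $\Delta\in\frac1n\mathbb{Z}$, equation \eqref{spectrum} gives
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\Delta$&$(1,2)$&$2$&$(2,3]$&$(3,4]$&$(4,5]$&$(5,8)$\\
$d_\Delta$&2&1&4&5&6&7\\
\hline
$\Delta$&$[8,12)$&$[12,14)$&$[14,18)$&$[18,20)$&$[20,24)$&$[24,30)$\\
$d_\Delta$&6&5&4&3&2&1\\
\hline
\end{tabular}
\end{center}
except that the mark lowers $d_{2+1/n}$ to 3. The rank is $108n-9$, and there is exactly one marginal operator.

We apply \eqref{gluing} at each of the eight points, identifying $\fk$ as in \S\ref{quiver}. At $t=-1$, for instance, all three simple factors of $\fl$ act on the new roots. So $\fk$ has rank 7 and $12+30$ positive roots, and is $D_7$. At $t=0$ it has rank 6 and $11+25$ positive roots, and is $E_6$. In each limit the matter consists of the two fixtures $\cT_n[E_8,\fm]$ and $\cT_n[\fk,\fl_\fk]$, whose ranks follow from \eqref{totalrank}.

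\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$t$&$K$&$\fm$&$\operatorname{rank}\cT_n[E_8,\fm]$&$\fl_\fk$&$\operatorname{rank}\cT_n[\fk,\fl_\fk]$\\
\hline
$-2/3$&$SU(3)$&$A_4+A_2+A_1^\bullet$&$106n-9$&$A_1$&$2n-2$\\
$-3/2$&$SU(3)$&$A_4+A_2+A_1$&$106n-8$&$A_1^\bullet$&$2n-3$\\
\hline
$1$&$SU(4)$&$A_4+A_3$&$104n-8$&$A_1+A_1^\bullet$&$4n-4$\\
\hline
$-2$&$SU(7)$&$A_6+A_1^\bullet$&$98n-9$&$A_4+A_1$&$10n-6$\\
$-1/2$&$SU(7)$&$A_6+A_1$&$98n-8$&$A_4+A_1^\bullet$&$10n-7$\\
\hline
$-1$&$Spin(14)$&$D_7$&$78n-8$&$A_4+A_1+A_1^\bullet$&$30n-8$\\
\hline
$0$&$E_6$&$E_6+A_1^\bullet$&$83n-9$&$A_4+A_1$&$25n-6$\\
$\infty$&$E_6$&$E_6+A_1$&$83n-8$&$A_4+A_1^\bullet$&$25n-7$\\
\hline
\end{tabular}
\end{center}

In every row, the two ranks and the rank of $K$ add up to $108n-9$. Any two rows differ either in the gauge group or in the ranks of both fixtures. So we have eight distinct weakly-coupled descriptions.

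One might worry that two different pairs of fixtures could have isomorphic products. The index \eqref{schur} excludes this, in two steps.

First, the flavour symmetry of the family is not enhanced. From the decomposition of the $248$ above, $(\theta,2\rho_\fl^+)=8$. So $(\lambda,\nu)\geq(\theta,\nu)=58-8$ for every $\lambda\neq0$, and by \eqref{growth} these terms do not appear before order $q^{25}$. An isomorphism between two descriptions preserves the commutant of $K$, and hence its unique $E_8$ factor.

Second, take the index of the matter sector, with all fugacities other than those of $E_8$ set to 1. Divide it by $\cK_{E_8}(x)$, and expand in $E_8$ characters. The ratio of the coefficient of $\chi_{248}$ to that of the singlet is an invariant of the description. The second fixture cancels from this ratio, which equals the finite sum
\begin{equation}\label{ratio}
\mathcal{R}(q)=\sum_\mu b_{248,\mu}\;q^{\,n(30-C_\fm(\mu))}\,\chi_\mu .
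\end{equation}
Two rows with the same $K$ have the same $\fm$, with its $A_1$ factor marked in just one of them. Without the mark, $\chi_\mu=\dim\mu$. With it, a doublet of that $A_1$ contributes $q^{1/2}+q^{-1/2}$ instead of 2, and a triplet contributes $q+1+q^{-1}$ instead of 3. For $0<q<1$, the mark therefore makes $\mathcal{R}$ strictly larger. The two matter sectors are not isomorphic.

It also follows that $t$ is a faithful coordinate. Suppose the $t$-sphere were a $D$-fold cover of the true conformal manifold. Since the eight cusps are inequivalent, the cover would be totally ramified at each of them. The Riemann-Hurwitz formula would give $8(D-1)\leq2D-2$, so $D=1$. The conformal manifold is
\[
\mathbb{P}^1\setminus\{-2,\ -\tfrac32,\ -1,\ -\tfrac23,\ -\tfrac12,\ 0,\ 1,\ \infty\}.
\]

\subsection{The Levi subalgebra $2A_2+2A_1$}

For the remaining case, take
\[
T=\operatorname{diag}(2a,2a,2a,-3a,-3a)\oplus\operatorname{diag}(2b,2b,2b,-3b,-3b)
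\]
in \eqref{248}. Mark the $A_2$ and the $A_1$ in the second $SU(5)$, and let $n\geq3$. The theory has rank $112n-10$, and the same procedure gives the following limits.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Line&New positive roots&$K$&$\fl_\fk$\\
\hline
$a=0$&6&$SU(5)$&$A_2+A_1$\\
$4a=3b$&6&$SU(5)$&$A_2+A_1^\bullet$\\
$3a=-4b$&6&$SU(5)$&$A_2^\bullet+A_1$\\
$b=0$&6&$SU(5)$&$A_2^\bullet+A_1^\bullet$\\
\hline
$a=-3b$&$12+3$&$Spin(10)$&$A_2+A_1+A_1^\bullet$\\
$b=3a$&$12+3$&$Spin(10)$&$A_2^\bullet+A_1+A_1^\bullet$\\
\hline
$a=2b$&$18+9+2$&$E_6$&$A_2+A_2^\bullet+A_1$\\
$b=-2a$&$18+9+2$&$E_6$&$A_2+A_2^\bullet+A_1^\bullet$\\
\hline
\end{tabular}
\end{center}

By \eqref{spectrum}, rows with the same gauge group have fixtures $\cT_n[\fk,\fl_\fk]$ with different spectra. The invariant \eqref{ratio} separates them as well. Here $(\theta,\nu)=53$, so again the flavour symmetry is not enhanced. Adding a mark to $\fm$ increases $\mathcal{R}$, and this settles every comparison except that of the second and third rows.

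For those two, $\fm=A_4+A_2+A_1$, with the mark on $A_2$ and on $A_1$ respectively. From \eqref{grading}, the largest value of $C_\fm$ in the $248$ is 5. It is attained by $(24,1,1)$ and by $(10,3,1)$ and its conjugate, and all other components have $C_\fm\leq9/2$. So $\mathcal{R}$ begins at $q^{25n-1/2}$ in the second row and at $q^{25n}$ in the third.

Both of the Levi subalgebras left open by \S\ref{bounds} therefore give eight distinct weak-coupling limits, and the bound is attained.

\end{document}
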